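\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\bpr}{\noindent{\bf proof:~}}\newcommand{\epr}{\hfill$\blacksquare$\medskip}
\newcommand{\mC}{\mathbb{C}}\newcommand{\mD}{\mathbb{D}}\newcommand{\mP}{\mathbb{P}}\newcommand{\mS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gm}{\mathfrak{m}}\newcommand{\ga}{\mathfrak{a}}
\newcommand{\Si}{\Sigma}\newcommand{\tSi}{\widetilde{\Sigma}}
\newcommand{\di}{\partial}\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\ord}{ord}

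\title{Enumeration of uni-singular hypersurfaces of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle
\begin{abstract}
Kerner's algorithm computes the class of the stratum of hypersurfaces in $\mP^n$ with one singular point of a given
Newton diagram, when the degree $d$ exceeds the order of determinacy. We prove that the answer remains valid, and the
stratum is irreducible, down to an explicit bound read from the diagram. For the singularities
$x^{at}+y_1^a+\dots+y_{n-1}^a$, with $n\le4$ and $t$ large, this gives the exact threshold, although their codimension can be
of order $d^n$. We also treat arbitrary singularity types, degenerate or not, in every dimension. For $d\ge d_0(n)$ the
universal formula gives the multidegree of the lifted stratum up to codimension $n(d-2)+1$, and this bound is sharp.
\end{abstract}
\tableofcontents

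\section{Introduction}
\subsubsection{Preface}
The main result of \cite{Ker05} is an algorithm that enumerates the hypersurfaces with one generalized
Newton-non-degenerate singular point. Its output is a polynomial in the degree $d$. The degree is assumed to be high,
and the sufficient condition given there is that $d$ exceed the order of determinacy. For $A_k$ this means $d>k+1$.

For non-linear singularities much lower degrees suffice, since the missing monomials can be created by non-linear changes
of coordinates. Here we study how far the degree can be lowered.

\subsubsection{General settings}
Fix $n\ge2$. Let $\cO=\mC[[z_1,\dots,z_n]]$, with the maximal ideal $\gm$. Let $P_d$ be the space of polynomials of degree
$\le d$, identified with the space of forms of degree $d$ on $\mP^n$. Germs are considered in the jet space
$V=\cO/\gm^{M+1}$, where $M\ge d$ is large.

By a {\it singularity type} $\mS$ we mean an irreducible constructible set of singular jets, invariant under the
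contact group $\cK$. Denote its closure by $W\subset V$. The {\it codimension} of the type is $c:=\codim W-n$.
Every analytic type is an example. Another is the {\it ND-topological type} of a convenient Newton diagram $\mD$
\cite{Ker05}: the germs that, in some local coordinates, are Newton-non-degenerate with the diagram $\mD$.

The stratum $\Si\subset\mP(P_d)$ is the closure of the set of hypersurfaces with exactly one singular point, of
type $\mS$. The lifted stratum $\tSi\subset\mP^n\times\mP(P_d)$ records this point too.

The jets of forms give a section of a vector bundle over $\mP^n\times\mP(P_d)$, with the fiber $V$ and the structure group
$\cK$. The set $W$ defines a subvariety of the total space. Let $\Theta_\mS(d)$ be the pull-back of its class under
this section. It is a polynomial in $d$ and the hyperplane classes $X,F$ of the two factors, a specialization of the Thom
polynomial \cite{Kaz}.

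\begin{Definition}
The degree $d$ is {\bf regular} for $\mS$ if the generic point $f$ of every irreducible component of $W\cap P_d$
has the following properties:
\begin{itemize}
\item $f$ is of type $\mS$, and its projective hypersurface has no other singular point;
\item $W$ is smooth at $f$ and transversal to $P_d$.
\end{itemize}
\end{Definition}
If $d$ is regular then $[\tSi]=\Theta_\mS(d)$, and $\deg\Si$ is the coefficient of $X^nF^c$. All high degrees are
regular. Hence for ND-topological types $\Theta_\mS$ is the polynomial computed in \cite{Ker05}.

\subsubsection{The goal of the paper, motivation and main results}
Our goal is to find the regular degrees. The closest earlier results known to us are the following.
\begin{itemize}
\item For plane curves Kerner \cite{Ker06} gives a sufficient bound in terms of the order of determinacy, and suggests
that $c\le2d-2$ should suffice too. For curves with $c$ nodes this is G\"ottsche's threshold, established by Kleiman and
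Shende \cite{KS}.
\item Li and Tzeng \cite{LT} and Rennemo \cite{Ren} obtain universal polynomials from loci in Hilbert schemes of points.
The line bundle is taken so ample that all the schemes involved impose independent conditions.
\item By du Plessis and Wall \cite{dPW}, for $d\ge5$ a hypersurface of total Tjurina number less than $4(d-1)$ is versally
deformed by the forms of degree $d$. For enumeration one must also control the boundary of the stratum, where the
Tjurina number is unbounded.
\item Slavov \cite{Sla} and Tseng \cite{Tse} show that, for large $d$, the largest family of hypersurfaces with
non-isolated singularities consists of those singular along a line.
\end{itemize}

Let $\ell$ be the number of monomials lying strictly below $\mD$. Let $e_\mD(j)$ be the number of those whose degree
is greater than $j$. Put
\[
\kappa_2=3,\qquad\kappa_3=6,\qquad\kappa_n=3n-2\quad\text{for }n\ge4.
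\]

\begin{Theorem}\label{ThmDiagram}
Let $\mD$ be any convenient Newton diagram of a singular point. Suppose that for some integer $j\ge1$ one of the
following holds:
\begin{itemize}
\item[(a)] $e_\mD(j)\le\kappa_n(d-2-j)+n$;
\item[(b)] $n\ge3$, \ $e_\mD(j)\le\kappa_n(d-1-j)$ \ and \ $\ell<d^n/(3^{n-1}n!)$.
\end{itemize}
Then $d$ is regular for $\mD$, and the stratum is non-empty and irreducible. In particular $[\tSi]=\Theta_\mD(d)$.
\end{Theorem}
If $d$ exceeds the largest coordinate of the diagram, then (a) holds with $j=d-2$ and $e_\mD(j)=0$. The gain comes from
the smaller values of $j$. In the following cases it is the best possible.

\begin{Corollary}\label{CorExact}
Let $\mD$ be the diagram of $x^{at}+y_1^a+\dots+y_{n-1}^a$, with integers $a\ge2$ and $t$. Put
\[
d_*=\begin{cases}(a-1)t+2&\text{if }n=2,\ t\ge3,\\
(a-2)t+2+\lceil 2(t-1)/n\rceil&\text{if }n\in\{3,4\},\ t\ge100.\end{cases}
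\]
The conclusion of Theorem \ref{ThmDiagram} holds for all $d\ge d_*$ and fails for $d=d_*-1$.
\end{Corollary}

The second theorem needs no non-degeneracy, and is sharp in every dimension.

\begin{Theorem}\label{ThmAnyType}
For every $n\ge2$ there is $d_0(n)$ such that the following holds for all $d\ge d_0(n)$ and every singularity
type $\mS$ of codimension $c$.
\begin{itemize}
\item If $c\le n(d-2)+1$, then $d$ is regular for $\mS$.
\item If $c=n(d-2)+2$, then $\deg\Si$ is still the coefficient of $X^nF^c$ in $\Theta_\mS(d)$.
However, for $\mS=A_c$ one has $[\tSi]\ne\Theta_\mS(d)$.
\end{itemize}
\end{Theorem}
We do not determine the exact threshold of an arbitrary diagram, and we do not claim that $\kappa_n$ is optimal for
$n\ge5$. Nor do we estimate $d_0(n)$.

\subsubsection{Description of the method}
\paragraph{Lifting and degeneration.}
For Theorem \ref{ThmDiagram} we lift the stratum to the space of pairs (an ideal, a polynomial in it). The ideal runs over
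the closure of the orbit of the ideal of the diagram. A residual component can occur only where the jump of the
fiber dimension is at least the codimension of the locus of jump. Greuel, Lossen and Shustin \cite{GLS} use this
comparison to prove irreducibility for families of plane curves. Our estimate of the codimension comes from degenerating the
ideal to a monomial one, in the spirit of the Bia\l ynicki-Birula decomposition. It applies on the boundary of the orbit as well,
and reduces the problem to an inequality for staircases.

\paragraph{Non-versal hypersurfaces.}
For Theorem \ref{ThmAnyType} we show that, in a large family of non-versal hypersurfaces, the singular scheme has a long
contact with a curve of bounded degree. This turns out to impose more conditions than being singular along a line.

\subsubsection{The simplest examples}
\begin{itemize}
\item Plane quartics with $A_4$ satisfy (a), with $j=1$ and $e_\mD(1)=5$. For $A_5$ we have $a=2$, $t=3$ and $d_*=5$.
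\item For surfaces with the singularity $x^{300}+y_1^3+y_2^3$ the threshold is exactly $168$, in place of the bound
$d>300$. The codimension is at least $799$, so $d=168$ is well outside the range of Theorem \ref{ThmAnyType}.
\item For fixed $n$ and large $k$, the degree of $\Si_{A_k}$ is given by the universal polynomial as soon as
$d\ge2+(k-2)/n$.
\end{itemize}

\subsubsection{Organization of material}
In \S\ref{SecAux} we collect the auxiliary statements. In \S\ref{SecEnum} we prove Theorem \ref{ThmDiagram},
Corollary \ref{CorExact} and Theorem \ref{ThmAnyType}, in this order. The Appendix contains a lemma on finite schemes.

\section{Some definitions and auxiliary results}\label{SecAux}
\subsection{On the ideals moved by changes of coordinates}
For an ideal $J\subset\cO$ of finite colength put $\delta_i(J):=\dim\cO/(J+P_i)$. The ideal, or its scheme
$Z\subset\mP^n$, is called {\it $i$-normal} if $\delta_i(J)=0$, i.e.\ if $H^1(I_Z(i))=0$. If $J$ is $(d-1)$-normal, then
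$I_Z(d)$ is globally generated, by Castelnuovo--Mumford regularity. In that case $J\cap P_d$ generates $J$ and has no base
point in $\mP^n$ other than the origin.

Let $J_\infty\subset\mC[z]$ be the ideal spanned by the top degree forms of the polynomials in $J$. Then
$\delta_i(J)=\dim(\mC[z]/J_\infty)_{>i}$. Let $G$ be the group of jets of local changes of coordinates.

Call a polynomial vector field {\it non-linear} if its coefficients lie in $\gm^2$. For a homogeneous ideal $\ga$ of finite
colength, let $\nu(\ga)$ be the rank of the map
\[
\{\text{non-linear fields}\}\to{\rm Hom}(\ga,\mC[z]/\ga),\qquad \xi\mapsto(g\mapsto\xi g).
\]
This number is $GL(n)$-invariant and can only drop under a flat specialization.

\begin{Lemma}\label{LemCodim}
Let $H$ be an irreducible $G$-invariant variety of ideals of a given colength. Let $C\subset H$ be an irreducible subvariety,
and $J\in C$ a generic point. Then $\codim_HC\ge\nu(J_\infty)$.
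\end{Lemma}
\bpr
Near $J$ the variety $C$ is smooth and all the dimensions $\dim(J\cap P_i)$ are constant. So every element of $J\cap P_i$
extends along $C$ within $P_i$. Therefore every $\phi\in T_JC\subset{\rm Hom}(J,\cO/J)$ satisfies
\begin{equation}\label{EqFiltered}
\phi(J\cap P_i)\subset(P_i+J)/J\quad\text{for all }i.
\end{equation}
Choose a graded space $\Xi$ of non-linear fields, complementary to those that preserve $J_\infty$. Its dimension is
$\nu(J_\infty)$. Let $0\ne\xi\in\Xi$. The top degree part $\xi_{top}$ does not preserve $J_\infty$. So there is a polynomial
$g\in J$, say of degree $i$, with $\xi_{top}g_{top}\notin J_\infty$. This form is the top part of $\xi g$, and its degree is
greater than $i$. Hence $\xi g\notin P_i+J$.

By (\ref{EqFiltered}), $\Xi$ embeds into the tangent space of the orbit $GJ$ and meets $T_JC$ only in zero. Thus
$\dim H\ge\dim GC\ge\dim C+\dim\Xi$.
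\epr

\subsection{On the staircases}
Write the variables as $x,y_1,\dots,y_{n-1}$. A finite set of monomials $E$ is a {\it Borel staircase} if it is closed under
taking divisors, and under replacing one factor by a variable that stands earlier in this list. With a suitable naming of
the variables, the monomials outside a generic initial ideal of finite colength form such a set \cite[\S15.9]{Eis}.

Let $e_E(j)$ be the number of monomials of $E$ of degree $>j$. Let $\nu(E)$ be the value of $\nu$ on the complementary
monomial ideal. Put $N={n+1\choose2}$, so that $\kappa_n=\min(N,3n-2)$.

\begin{Lemma}\label{LemStair}
Let $E$ be a Borel staircase, $\nu=\nu(E)$, and $1\le j\le d-1$.
\begin{itemize}
\item[(i)] If $e_E(d)\ge\max(\nu,1)$, then $e_E(j)\ge\kappa_n(d-1-j)$. The inequality is strict if $n\ge3$ and $\nu\ge2$.
\item[(ii)] If $\nu=0$ and $e_E(d-1)>0$, then $e_E(j)\ge N(d-2-j)+n+1$.
\item[(iii)] If $\nu\le1$ and $e_E(d-1)>0$, then $|E|\ge d^n/(3^{n-1}n!)$.
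\end{itemize}
\end{Lemma}
\bpr
Below $\alpha,\beta,\gamma$ are monomials in the $y_k$. The {\it row} $\beta$ consists of the monomials $x^i\beta\in E$.
Let $b(\beta)$ be its length, and put $\ep(\beta):=b(\beta)+|\beta|-1-d$. The row occupies the degrees from $|\beta|$ to
$d+\ep(\beta)$.

Suppose $y_k$ does not divide $\alpha$. Let $\nu(\alpha,k)$ be the number of non-linear fields $x^i\alpha\di_{y_k}$ that do not
preserve the ideal. All these fields have distinct torus weights, so $\nu\ge\sum\nu(\alpha,k)$.
If $i<b(\alpha\gamma)-b(y_k\gamma)$, then $x^i\alpha\di_{y_k}$ sends $x^{b(y_k\gamma)}y_k\gamma\notin E$ to a non-zero multiple of a
monomial of $E$. Discarding the values $i<2-|\alpha|$ we get
\begin{equation}\label{EqRoots}
\nu(\alpha,k)\ge\ep(\alpha\gamma)-\ep(y_k\gamma)-1\qquad\text{for }|\alpha|\le2\text{ and all }\gamma.
\end{equation}
Put $\ep_0=\ep(1)$, $\ep_k=\ep(y_k)$ and $\tau_k=\nu(1,k)+1$. Put also $B=\sum_{k\ge1}\ep_k$ and
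$\tau=\sum\tau_k\le\nu+n-1$. By (\ref{EqRoots}), $\ep_k\ge\ep_0-\tau_k$ and
$\ep(y_iy_k)\ge\frac12(\ep_i+\ep_k-\tau_i-\tau_k)$. In particular
\begin{equation}\label{EqB}
B\ge(n-1)\ep_0-\tau.
\end{equation}
Each of the $N$ rows with $|\beta|\le2$ has at least $d+\ep(\beta)-j$ monomials of degree $>j$. Summing over them,
\begin{equation}\label{EqSigma}
e_E(j)\ge N(d-j)+\sigma,\qquad\text{where}\quad\sigma:=\ep_0+B+\frac n2(B-\tau)\ \ge\ N\ep_0-(n+1)\tau.
\end{equation}

If $e_E(d-1)>0$ then $x^d\in E$, i.e.\ $\ep_0\ge0$. For $\nu=0$ we get $\sigma\ge1-n^2=n+1-2N$, which is (ii).
For $\nu\le1$, (\ref{EqRoots}) gives $b(y_k\gamma)\ge b(\gamma)-3$. So $E$ contains all $x^i\beta$ with $i+3|\beta|\le d$.
Their number is at least the volume of the corresponding simplex, which is (iii).

For (i) put $e=e_E(d)$, and note that $\ep_0>0$. There are three cases.

$\bullet$ {\it $\ep(y_1^2)>0$.} The rows $1,y_1,y_1^2$ reach the degree $d$. Consider also the $3n-5$ rows $y_k\gamma$, where
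either $k\ge2$ and $\gamma\in\{1,y_1,y_1^2\}$, or $k=1$ and $\gamma=y_1^2$. For each of them (\ref{EqRoots}), with
$\alpha=y_1^2/\gamma$, gives $\ep(y_k\gamma)\ge-\nu(\alpha,k)$. The pairs $(\alpha,k)$ are distinct. Such a row starts in degree
at most $3\le j+2$, so it has at least $d-1-j-\nu(\alpha,k)$ monomials with degrees in $(j,d]$. The first three rows have $d-j$
each. Thus $e_E(j)>e+(3n-2)(d-1-j)-\nu\ge\kappa_n(d-1-j)$.

In the other two cases $\ep(y_1^2)\le0$. By the Borel property, only the rows $1$ and $y_k$ can then exceed the degree $d$.
So $e=\ep_0+\sum_{k\ge1}\max(\ep_k,0)$. By (\ref{EqSigma}) it is enough to compare $\sigma$ with $-N$.

$\bullet$ {\it $\ep_1>0$.} For $k\ge2$, (\ref{EqRoots}) gives $\nu(y_1,k)\ge-\ep_k$. Hence
\[
\nu\le e\le\ep_0+B+\sum_{k\ge2}\nu(y_1,k)\le\ep_0+B+\nu-(\tau-n+1),
\]
that is, $\ep_0+B-\tau\ge1-n$. Together with (\ref{EqB}) this gives
\[
2\sigma=(n+1)(\ep_0+B-\tau)+\big(B+\tau-(n-1)\ep_0\big)\ge1-n^2>-2N.
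\]

$\bullet$ {\it $\ep_1\le0$.} Then $\ep_k\le0$ for all $k\ge1$, so $e=\ep_0$ and $\tau\le e+n-1$. By (\ref{EqSigma}),
\[
\sigma\ge(N-n-1)e-(n^2-1)=-N+(N-n-1)(e-1)\ge-N.
\]
The last inequality is strict if $n\ge3$ and $e\ge\nu\ge2$.
\epr

\subsection{On the tangent spaces}
\begin{Lemma}\label{LemIdealTangent}
Let $(B,f)\subset V$ be a germ of a complex submanifold, all of whose tangent spaces are ideals. Let $U\subset V$ be a vector
subspace, generating the ideal $J$. If $B$ contains the germ of $f+U$, then it contains the germ of $f+J$.
\end{Lemma}
\bpr
Put $T=T_fB\supset J$, and identify a linear complement of $T$ with $V/T$. Then $B-f$ is the graph of a map
$\phi:(T,0)\to V/T$ of order at least $2$. Suppose $\phi|_J\ne0$. Its lowest term, of degree $q\ge2$, is given by a symmetric
multilinear map $\phi_q:J^q\to V/T$.

Let $v,w\in J$, with $v$ small, and let $g\in\cO$. The vector $w+d\phi_v(w)$ is tangent to $B$ at the point over $v$. So is
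its product with $g$. This product has the $T$-component $gw+O(|v|^{q-1})$, hence
$g\,d\phi_v(w)=d\phi_v(gw)+O(|v|^q)$. Thus $\phi_q$ is $\cO$-linear in one argument, and by symmetry in all of them.
It vanishes on $U^q$, so $\phi_q=0$, a contradiction.
\epr

The next statement is a form of Teissier's idealistic Bertini theorem \cite{Tei}. We denote by $\Sing f\subset\mP^n$ the
singular scheme. Locally it is defined by the Tjurina ideal $(f,\di_1f,\dots,\di_nf)$.

\begin{Lemma}\label{LemTeissier}
Let $Y\subset P_d$ be an irreducible variety and $f\in Y$ a generic point. Every element of $T_fY$ is locally integral over the
ideal of $\Sing f$. In particular it vanishes at all the singular points of $f$.
\end{Lemma}
\bpr
We may assume that $Y\ne\{0\}$ is smooth and affine. In $Y\times\mP^n$ take the normalized blow-up of the ideal $\mathcal J$ of
the family of singular schemes. Shrink $Y$ so that every component $D$ of the exceptional divisor dominates it. By generic
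smoothness, a vector field $\theta$ on $Y$ lifts near a generic point of $D$ to a field $\tilde\theta$ tangent to $D$. Then
$\ord_D\tilde\theta f\ge\ord_Df\ge\ord_D\mathcal J$. Since $\tilde\theta f=\theta f+\sum\tilde\theta(z_i)\di_if$, we get
$\ord_D\theta f\ge\ord_D\mathcal J$. This holds for all $D$, so $\theta f$ is integral over $\mathcal J$. Now restrict the equation
of integral dependence to a fiber.
\epr

\section{Enumeration}\label{SecEnum}
\subsection{The Newton-non-degenerate types}
Here we prove Theorem \ref{ThmDiagram}.

\subsubsection{The lifting}
Let $I$ be the ideal generated by the monomials on or above $\mD$. Its colength is $\ell$. Let $H$ be the normalization of the
closure of the orbit $GI$ in the punctual Hilbert scheme. We denote a point of $H$ and its ideal by the same letter. The
normalization is finite, so Lemma \ref{LemCodim} applies to $H$. Put
\[
\cI=\{(J,f)\mid f\in J\}\subset H\times V,\qquad\cX=\cI\cap(H\times P_d).
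\]
The projection $\pi:\cI\to V$ is proper, with $\pi(\cI)=W$ and $\pi(\cX)=W\cap P_d$.

For $J\in H$ let $E$ be the staircase of the generic initial ideal of $J_\infty$. Then $\nu(E)\le\nu(J_\infty)$, $|E|=\ell$, and
\begin{equation}\label{EqTail}
e_E(i)=\delta_i(J)\le\dim(\gm^{i+1}+J)/J\le e_\mD(i)\qquad\text{for all }i.
\end{equation}
The first inequality holds because $\cO=P_i+\gm^{i+1}$. For the second, note that the rank of $\gm^{i+1}\to\cO/J$ equals
$e_\mD(i)$ on the orbit and is lower semicontinuous.

\subsubsection{There are no residual pieces}
Let $C\subset H$ be irreducible, with $\delta_d(J)>0$ at its generic point $J$. We claim that $\delta_d(J)<\nu(E)$.
Under (a) we have $e_\mD(j)<\kappa_n(d-1-j)$, because $n<\kappa_n$. So the claim follows from (\ref{EqTail}) and
Lemma \ref{LemStair}(i). Under (b), part (iii) of that lemma gives $\nu(E)\ge2$, and we use the strict form of (i).
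By Lemma \ref{LemCodim},
\[
\delta_d(J)<\codim_HC.
\]
The set $\cX\subset H\times P_d$ is the zero locus of a section of a bundle of rank $\ell$. So all its components have
dimension at least $\dim H+\dim P_d-\ell$. A component dominating $C$ would have dimension at most
$\dim C+\dim P_d-\ell+\delta_d(J)$, which is smaller. Thus $\cX$ is the closure of the vector bundle over the locus
$\{\delta_d=0\}$. In particular $\cX$ and $Y:=W\cap P_d$ are irreducible.

\subsubsection{The generic hypersurface}
For generic $J\in H$, Lemma \ref{LemCodim} with $C=H$ gives $\nu(E)=0$. Then $\delta_{d-1}(J)=0$. Under (a) this follows
from (\ref{EqTail}) and Lemma \ref{LemStair}(ii), as (a) forces $j\le d-2$. Under (b) it follows from part (iii).

So $J\cap P_d$ generates $J$ and has no other base point. By Bertini's theorem its generic member is smooth outside the origin.
For an element of $I$, being non-degenerate with the diagram $\mD$ is a non-empty open condition on its class in $I/\gm I$.
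Since $J\in GI$ and $J\cap P_d$ surjects onto $J/\gm J$, the generic point of $Y$ is of type $\mD$.

\subsubsection{The transversality}
Let $\cX^\circ\subset\cX$ be the dense open set where $J\in GI$, $J$ is $(d-1)$-normal, $f$ is a smooth point of $Y$, and
$\cX\to Y$ is a submersion. At $(J,f)\in\cX^\circ$ the image of $d\pi$ contains $T_fY\subset P_d$. It also contains $J$, hence it
surjects onto $V/P_d$. Therefore
\[
{\rm rank}\,d\pi\ge\dim Y+\dim V/P_d\ge\dim W.
\]
The rank never exceeds $\dim W$, so it is constant near $(J,f)$. Thus a neighborhood of $(J,f)$ in $\cI$ maps onto a smooth
branch $B(J,f)$ of $W$. This branch is transversal to $P_d$ and contains the germ of $Y$. Its tangent spaces are ideals, of the
form $J_1+\gm\cdot(\di_1f_1,\dots,\di_nf_1)$ with $(J_1,f_1)\in\cI$.

It remains to show that $W$ has only one branch at a generic $f\in Y$. As $\cX$ is irreducible, $\cX^\circ$ meets every
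component of $\pi^{-1}(f)$. As $\cI$ is normal, $\pi$ factors through a surjection onto the normalization of $W$. So every
branch at $f$ is of the form $B(J,f)$.

Take two branches $B(J,f)$ and $B'$. Let $(J_1,f_1)\in\cX^\circ$ be close to $(J,f)$. The vector space $J_1\cap P_d$ lies in $Y$
and generates $J_1$. By Lemma \ref{LemIdealTangent}, $B'$ contains the germ of $J_1$ at $f_1$. The points $J_1$ so obtained fill
a neighborhood of $J$ in $H$. By the identity theorem on the fibers of $\cI\to H$, the equations of $B'$ vanish on a
neighborhood of $(J,f)$ in $\cI$. Hence $B(J,f)\subset B'$, and the two branches coincide. Theorem \ref{ThmDiagram} is proved.
\epr

\subsection{The exact thresholds}
Here we prove Corollary \ref{CorExact}. Now $I=(x^t,y_1,\dots,y_{n-1})^a$, $\ell=t{a+n-1\choose n}$ and
$\kappa_n={n+1\choose2}$. Take $j=(a-2)t+1$. Only the rows $1$ and $y_k$ exceed this degree, so
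\[
e_\mD(j)=2(t-1)+(n-1)(t-1)=(n+1)(t-1).
\]
Let $d\ge d_*$. For $n=2$ we get condition (a). For $n=3,4$ we get the bound on $e_\mD(j)$ in (b). Moreover
$d\ge(a-2+\frac2n)t\ge(a+n-1)t/10$ and $n!\,\ell\le t(a+n-1)^n$. So the bound on $\ell$ follows from $t^{n-1}>3^{n-1}10^n$,
which holds for $t\ge100$.

Let $d=d_*-1$. The curvilinear schemes of length $t$ at the origin form a family of dimension $(n-1)(t-1)$. Hence
$\codim W\ge\ell-(n-1)(t-1)$. Consider the linear substratum $Y_0=GL(n)\cdot(I\cap P_d)$, a closed irreducible subset of
$W\cap P_d$. The tangent cone of a generic element of $I\cap P_d$ determines the $x$-axis. So the codimension of $Y_0$ in $P_d$ is
$\ell-e_\mD(d)-(n-1)$. It is at most $\codim W$ whenever $e_\mD(d)\ge(n-1)(t-2)$.

$\bullet$ For $n=2$ we have $e_\mD(d)=t-2$. If $d$ were regular and $\Si$ irreducible, we would get $W\cap P_d=Y_0$. But every
member of $Y_0$ contains a line, while $(y_1-x^2)^a\in W\cap P_d$ does not.

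$\bullet$ For $n=3,4$ we have $n(d-j)\le2(t-1)+n-1$. So $e_\mD(d)\ge e_\mD(j)-n(d-j)\ge(n-1)(t-2)$. If $d$ were regular, $Y_0$
would be a component of $W\cap P_d$. But $d\le(a-1)t$, so all the members of $Y_0$ are singular along a line.
\epr

\subsection{Arbitrary singularity types}
In this section $d$ is large, and the constants in $O(\cdot)$ depend on $n$ only. Let $\Lambda\subset P_d$ be the set of forms
singular along a line. A fixed line imposes $nd+1$ conditions, and the generic form singular along it is smooth elsewhere. Hence
\[
\codim\Lambda=nd+1-2(n-1)=n(d-2)+3.
\]

\subsubsection{The non-versal hypersurfaces}
Let $\Omega\subset P_d$ be the constructible set of forms $f$ with one of the following properties:
\begin{itemize}
\item $\Sing f$ contains an integral curve of degree at least $2$;
\item $\Sing f$ is finite, and its component at some point $p$ is not $(d-1)$-normal.
\end{itemize}

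\begin{Proposition}\label{PropNonVersal}
For $d\ge d_0(n)$ one has $\codim\Omega>nd$.
\end{Proposition}
\bpr
Suppose $Y\subset\Omega$ is irreducible, of codimension $\le nd$ in $P_d$. Let $f\in Y$ be generic. We write $h_Z$ for the Hilbert
function of a scheme $Z$, and $\Delta_Z$ for its first difference.

{\it Step 1: non-isolated singularities.} Let $C$ be a reduced curve of degree at least $2$. A generic hyperplane section of its
first infinitesimal neighborhood contains two double points of $\mP^{n-1}$. They impose $2n$ conditions in every degree $\ge3$.
Summing over the degrees we get:
\begin{equation}\label{EqCost}
\text{the forms singular along $C$ have codimension at least }2nd-O(1).
\end{equation}
Suppose $\Sing f$ contains an integral curve $C$ of degree at least $2$. By Lemma \ref{LemTeissier},
\[
nd\ge h_C(d)\ge\sum_{i=0}^d\min(i+1,\deg C).
\]
So $\deg C\le n$. Curves of bounded degree depend on $O(1)$ parameters, and (\ref{EqCost}) gives a contradiction.
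Thus $\Sing f$ is finite.

{\it Step 2: the length of $\Sing f$ is $O(d)$.} Let $\bar Z\subset\Sing f$ be defined by the integral closures of the Tjurina
ideals. By Lemma \ref{LemTeissier}, $h_{\bar Z}(d)\le nd$. So $\Delta_{\bar Z}(i)\le2n$ for some $d/2\le i\le d$. By Macaulay's
theorem (see the Appendix) the same bound holds for all larger $i$. The scheme $\bar Z$ lies in a complete intersection of $n$
forms of degree $d-1$, so $\Delta_{\bar Z}(i)=0$ for $i>n(d-2)$. Hence $\len\bar Z=O(d)$.

For an ideal $J\subset\cO$ of finite colength, Lech's inequality \cite{Lech} bounds the multiplicity:
${\rm mult}(J)\le n!\dim\cO/J$. The multiplicity is at least the colength, and is unchanged by the integral closure. So
$\len\Sing f\le n!\len\bar Z=O(d)$.

{\it Step 3: reduction to one line.} Let $Z$ be the component of $\Sing f$ at $p$. Say that an integral curve $C$ of degree $O(1)$
has {\it long contact} with $Z$ if $\len(Z\cap C)\ge d\deg C-O(1)$. Such a curve exists by Lemma \ref{LemCurve}.

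On the normalization of $C$ the partial derivatives of the form $f$ vanish on a common divisor supported over $p$, of degree at least
$\len(Z\cap C)$. For fixed $C$ and $p$ there are finitely many possible divisors. For each of them, the restrictions of the
derivatives to $C$ lie in a vector space of dimension $O(1)$. So long contact imposes as many conditions as being singular along $C$,
up to $O(1)$. The same is true for two curves at once. By (\ref{EqCost}) and $\codim Y\le nd$, a curve of long contact must be a
line, and there cannot be two of them. Denote this line by $L$.

{\it Step 4: a degeneracy along the line.} Take $p=0$ and $L=\{y_1=\dots=y_{n-1}=0\}$. Let $T\subset\cO$ be the Tjurina ideal.
Some derivative of the form does not vanish on $L$, so $x^{d-1}\in T+I_L$. Hence $P_{d-1}+T+I_L^2=\cO$. Choose a non-zero
functional $\lambda$ on $\cO$ that vanishes on $P_{d-1}+T$. It does not vanish on $I_L^2$. So for some $q=y_iy_k$ the functional
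$\lambda(q\,\cdot)$ is non-zero, and it vanishes on $P_{d-3}+(T:q)$.

Thus the subscheme of $Z$ defined by $T:q$ is not $(d-3)$-normal. By Lemma \ref{LemCurve} it has a curve of long contact, and by
Step 3 this curve is $L$. Therefore
\begin{equation}\label{EqColon}
\text{every element of $T:q$, restricted to $L$, has order at least }d-O(1).
\end{equation}
Because of the long contact we can write
\[
f=s\cdot(v_0+v^{\top}y)+y^{\top}hy,\qquad s=x^{m},\quad m=d-O(1).
\]
Here $v_0(x)$ is a polynomial and $v(x)$ is a vector of polynomials. Their degrees are $O(1)$ and they are not both zero.
The matrix $h(x,y)$ is symmetric. We have $\nabla_yf=sv+\tilde hy$ with $\tilde h\equiv2h\bmod I_L$, and
$f-y^{\top}\nabla_yf=sv_0-y^{\top}(\tilde h-h)y$. Put
\[
D=\det\tilde h,\qquad R=(\adj(\tilde h)v)^{\top}(\tilde h-h)\adj(\tilde h)v.
\]
Then modulo $T$
\[
Dy\equiv-s\adj(\tilde h)v,\qquad s(D^2v_0-sR)\equiv0.
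\]
Put $h_0=h(x,0)$. Up to non-zero constants, $D|_L=\det h_0$ and $R|_L=\det h_0\cdot v^{\top}\adj(h_0)v$.

If $v_0\ne0$, we use $D(D^2v_0-sR)\in T:q$. By (\ref{EqColon}), $(\det h_0)^3$ has order at least $d-O(1)$.
If $v_0=0$, we use $D^2R\in T:q$. Write $v=x^rw$ with $w(0)\ne0$. Then $(\det h_0)^3\,w^{\top}\adj(h_0)w$ has order at least
$d-O(1)$. In both cases
\begin{equation}\label{EqDegenerate}
\ord_x\det h_0\ge d/5,\qquad\text{or else}\qquad v_0=0\ \text{ and }\ \ord_xw^{\top}\adj(h_0)w\ge d/5.
\end{equation}

{\it Step 5: counting the conditions.} The data $p,L,m,v_0,v$ depend on $O(1)$ parameters. They confine $f$ to an affine subspace
of codimension $nd+1$. On this subspace $h_0$ is an arbitrary symmetric matrix of polynomials of degree $\le d-2$.

Choose a generic constant symmetric matrix $A$. Consider the matrices $h_0+u(x)A$, with $h_0$ fixed and $\deg u\le d-2$. Each of the
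two expressions in (\ref{EqDegenerate}) becomes a polynomial in $u$ over $\mC[[x]]$, of degree less than $n$, whose leading
coefficient is a unit. If its order is at least $d/5$, then $u$ agrees with one of its Puiseux roots to order at least $d/(5n)$.
So (\ref{EqDegenerate}) imposes at least $d/(5n)$ further conditions. We get $\codim Y\ge nd+d/(5n)-O(1)>nd$, a contradiction.
\epr

\subsubsection{The proof of Theorem \ref{ThmAnyType}}
Let $c\le n(d-2)+2$. Let $\cZ\subset\mP^n\times P_d$ be the set of pairs $(p,f)$ such that the jet of $f$ at $p$ lies in $W$. It is
a homogeneous fibration over $\mP^n$ with the fiber $W\cap P_d$. All its components have dimension at least $\dim P_d-c$.

By Proposition \ref{PropNonVersal}, the part of $\cZ$ over $\Omega$ has dimension at most $\dim P_d-nd-1+n$, which is less than
$\dim P_d-c$. The forms in $\Lambda\setminus\Omega$ have one-dimensional singular loci. So the part over $\Lambda\setminus\Omega$
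has dimension at most $\dim P_d-n(d-2)-2$. Thus a component of $\cZ$ can lie over $\Lambda\cup\Omega$ only if $c=n(d-2)+2$.
In that case it lies over $\Lambda$ and has the expected dimension.

Consider any other component and its generic point $(p,f)$, with $p=0$. The Tjurina ideal $T$ at $p$ is $(d-1)$-normal. It is the
sum of the tangent space to the orbit $\cK f$ and the span of the $\di_if\in P_d$. Hence $P_d$ is transversal to this orbit, and the
map $\cK\times P_d\to V$ is smooth at $(1,f)$. So near $f$ every invariant subvariety of $V$ meets $P_d$ in the expected
codimension. Apply this to $\overline{W\setminus\mS}$ and to the singular locus of $W$. It follows that $f$ is of type $\mS$, and
that $W$ is smooth at $f$ and transversal to $P_d$.

By this transversality, and by translation invariance, the tangent space to the image of the component in $P_d$ contains
$T\cap P_d$. This linear system has no base point except $p$. By Lemma \ref{LemTeissier}, $p$ is the only singular point of $f$.
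This proves the first statement.

If $c=n(d-2)+2$, then $\Theta_\mS(d)-[\tSi]$ is the sum of the classes of the components lying over $\Lambda$, with positive
multiplicities. As $\codim\Lambda>c$, they do not contribute to the coefficient of $X^nF^c$. For $\mS=A_c$ the set $W$ contains the
ideal $(y_1,\dots,y_{n-1})^2$. So $\cZ$ contains all the pairs $(p,f)$ with $f$ singular along a line through $p$. They form a variety
of dimension $\dim P_d-c$, hence a component, and $\Theta_{A_c}(d)\ne[\tSi]$.
\epr

\appendix
\section{Some results on finite schemes}
We use two facts about the first difference $\Delta_Z$ of the Hilbert function of a finite scheme $Z\subset\mP^n$.
\begin{itemize}
\item (Macaulay.) If the Hilbert function of a standard graded algebra is at most $i$ in degree $i$, then it is non-increasing
from that degree on. This applies to $\Delta_Z$, which is the Hilbert function of an Artinian reduction.
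\item (Bigatti, Geramita and Migliore \cite[Lemma 1.4, Proposition 1.6]{BGM}; see also \cite[Proposition 2.14]{Mig}.)
If $0<\Delta_Z(i)=\Delta_Z(i+1)\le i$, then the forms of degree $\le i$ vanishing on $Z$ generate a saturated $i$-regular ideal.
\end{itemize}

\begin{Lemma}\label{LemCurve}
For all $n$ and $A$ there is $A'$ with the following property. Let $t\ge A'$, and let $Z\subset\mP^n$ be a finite scheme of length
at most $At$ with $H^1(I_Z(t))\ne0$. Then there is an integral curve $C$ with $\deg C\le A'$ and $\len(Z\cap C)\ge t\deg C-A'$.
\end{Lemma}
\bpr
For large $t$ there is $t/4\le i\le t/2$ with $\Delta_Z(i)\le5A\le i$. From this degree on $\Delta_Z$ is non-increasing, and
$\Delta_Z(t+1)>0$. So, after increasing $i$, we have $\Delta_Z(i)=\Delta_Z(i+1)=\delta$ with $0<\delta\le5A$ and $i<t$.

Let $D\supset Z$ be the scheme cut out by the forms of degree $\le i$ vanishing on $Z$. Macaulay's theorem, applied to a generic
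hyperplane section, shows that $\dim D\le1$ and that the one-dimensional part has degree at most $\delta$. By $i$-regularity
$H^1(I_D(t))=0$. Hence $H^1(I_Z\cO_D(t))\ne0$, and in particular $\dim D=1$.

Let $C_1$ be an integral curve in $D$, of degree $\delta_1$. If $\delta_1=\deg D$, then $I_Z\cO_D\to I_Z\cO_{C_1}$ is surjective
with a kernel of finite length. So $H^1(I_Z\cO_{C_1}(t))\ne0$.

Otherwise let $g$ be the equation of a generic cone of degree $\delta_1$ over $C_1$ (for $n=2$, the equation of $C_1$).
These cones cut out $C_1$ as a set and generate its ideal at the generic point. So $g$ is non-zero at the generic point of some
one-dimensional component of $D$. Define the subschemes $D',D''\subset D$ by $g$ and by the annihilator of $g$. Both have smaller
degree than $D$. The kernel of $I_Z\cO_D\to I_Z\cO_{D'}$ contains $gI_Z\cO_D\cong I_Z\cO_{D''}(-\delta_1)$ with finite colength.
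Therefore
\[
H^1(I_Z\cO_{D'}(t))\ne0\qquad\text{or}\qquad H^1(I_Z\cO_{D''}(t-\delta_1))\ne0.
\]

After at most $\delta$ such steps we reach an integral curve $C$ of degree $\le\delta$, with $H^1(I_Z\cO_C(t'))\ne0$ for some
$t'\ge t-\delta^2$. By duality the torsion-free sheaf $I_Z\cO_C(t')$ embeds into $\omega_C$. Comparing the Euler characteristics gives
$t'\deg C-\len(Z\cap C)\le2p_a(C)-2\le\delta^2$.
\epr

\end{document}
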